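\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage[margin=1.90cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\df}{\operatorname{def}}
\newcommand{\supp}{\operatorname{supp}}

\title[Prescribing the failure of Sobolev density]{Prescribing the failure of compactly supported approximation in Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
On a complete Riemannian manifold, smooth compactly supported functions may fail to be dense in $W^{k,p}$ when $k\geq2$. In dimension at least three we determine all the ways in which this failure can depend on $k$ and $p$. On any non-compact manifold, the codimension of $W^{k,p}_0$ in $W^{k,p}$ can be prescribed simultaneously for all $k\geq 2$ and $1\leq p<\infty$, subject only to the necessary condition that its superlevel sets in $p$ be $F_\sigma$. Surfaces behave differently: the sets of exponents $p>2$ for which density in $W^{2,p}$ fails on a complete surface are exactly the countable unions of intervals.
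\end{abstract}
\maketitle

\section{Introduction}

Throughout the paper manifolds are smooth, connected and without boundary, and $p\in[1,\infty)$. Let $(M^n,g)$ be a complete Riemannian manifold.

\begin{definition}
The space $W^{k,p}(M)$ consists of the functions whose distributional covariant derivatives up to order $k$ are in $L^p$. Among the equivalent norms we use
\[
\|u\|_{W^{k,p}}:=\big\|\,|u|+|\nabla u|+\dots+|\nabla^ku|\,\big\|_{L^p}.
\]
The closure of $C^\infty_c(M)$ in this space is denoted by $W^{k,p}_0(M)$.
\end{definition}

Smooth functions are always dense in $W^{k,p}(M)$, \cite{GGP}, so any difference between the two spaces comes from the geometry at infinity. We measure it as follows.

\begin{definition}
The defect and the failure sets of $(M,g)$ are
\[
\df_g(k,p):=\dim\big(W^{k,p}(M)/W^{k,p}_0(M)\big)\in\{0,1,\dots,\infty\},\qquad E_k(g):=\{p\geq1:\df_g(k,p)\neq0\}.
\]
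\end{definition}

The defect vanishes for $k\leq1$, \cite{Aubin}. For $k\geq2$ it vanishes under curvature assumptions. It is enough, for instance, that $\nabla^j\mathrm{Riem}$ be bounded for $j\leq k-2$, \cite{IRV}. When $p\leq2$ it is enough that this hold for $j\leq k-3$ if $k\geq3$, and that $\mathrm{Ric}$ be bounded below if $k=2$, \cite{HMRV}. These papers also allow some growth of the curvature; see \cite{MV} for Cartan--Hadamard manifolds.

Whether completeness alone suffices was asked in \cite[pp.~48--49]{Hebey}. G.~Veronelli showed that it does not, and S.~Honda, L.~Mari, M.~Rimoldi and Veronelli then found examples with a lower curvature bound.

\begin{theorem}[\cite{V}, \cite{HMRV}]\label{th_known}
Let $n\geq2$. There is a complete $n$-manifold with $E_k(g)\supseteq[2,\infty)$ for all $k\geq2$. For each $p>2$ there is a complete $n$-manifold with $\mathrm{Sec}\geq-1$ and $p\in E_k(g)$ for all $k\geq2$.
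\end{theorem}

In both constructions the function which cannot be approximated is locally constant outside a compact set, and the obstruction lies in ends of finite volume. Such an obstruction persists when $k$ or $p$ increases. One may wonder whether this monotonicity is a general fact and, more broadly, what density for one pair $(k,p)$ says about the others.

\begin{problem}\label{Pb}
Which functions of $(k,p)$ are the defect of a complete Riemannian manifold?
\end{problem}

Our main result solves Problem \ref{Pb} in every dimension $n\geq3$. Recall that an $F_\sigma$ set is a countable union of closed sets. A \emph{fine $C^j$-neighbourhood} of $g$ consists of the metrics $g'$ with $\sum_{i\leq j}|\nabla^i(g'-g)|<\varepsilon$ pointwise, for a given positive continuous function $\varepsilon$.

\begin{theorem}\label{th_main}
Let $M$ be a non-compact manifold of dimension $n\geq3$, and let $\mathfrak d:\{2,3,\dots\}\times[1,\infty)\to\{0,1,\dots,\infty\}$. There is a complete metric $g$ on $M$ with $\df_g=\mathfrak d$ if and only if
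\begin{equation}\label{Fsigma}
\{p:\mathfrak d(k,p)\geq m\}\ \text{ is an $F_\sigma$ set for all integers $k\geq2$, $m\geq1$.}
\end{equation}
If in addition $M=\R^n$, $\mathfrak d(2,1)=0$, and $k_0\geq2$ is such that $\mathfrak d(k,\cdot)\equiv0$ for $k<k_0$, then $g$ can be found in any fine $C^{k_0-2}$-neighbourhood of the Euclidean metric.
\end{theorem}

In particular the failure sets $E_2,E_3,\dots$ are arbitrary $F_\sigma$ sets, with no relation among them. The choice $\mathfrak d\equiv\infty$ extends the theorem of \cite{V} to all $p\geq1$ and all non-compact manifolds of dimension $n\geq3$, with infinite codimension. At the other extreme, density can fail for exactly one pair $(k,p)$. It can also fail exactly for rational $p$, or exactly on a Cantor set, but never exactly for irrational $p$.

The assumption $n\geq3$ cannot be removed. In the next statement single points count as intervals.

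\begin{theorem}\label{th_surf}
\begin{itemize}
\item[(a)] If each $E_k\subseteq[1,\infty)$, $k\geq2$, is a countable union of intervals, then there is a complete surface with $E_k(g)=E_k$ for all $k\geq 2$.
\item[(b)] On every complete surface, $E_2(g)\cap(2,\infty)$ is a countable union of intervals.
\end{itemize}
\end{theorem}

Thus a Cantor set in $(2,\infty)$ occurs as $E_2(g)$ in dimension $n$ if and only if $n\geq3$. For surfaces we do not obtain a characterization when $k\geq3$ or $p\leq2$.

The proof of Theorem \ref{th_main} starts from the idea of \cite{V} that a rapidly oscillating metric puts a weight on the gradient. Using small corrugations, as in \cite{Nash}, we show that an arbitrary weight can be inserted in the $W^{k,p}$-norm, acting in selected directions only, while the norms of lower order are essentially unchanged. In coordinates $(t,y,z)\in\R\times\R^{n-2}\times\R$ we then penalize the derivatives tangent to the level sets of
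\[
F=f(t)z,\qquad f(t)\to0\ \text{ as }t\to+\infty.
\]
For large weights the ratio $\p_zu/f(t)$ is almost conserved along the $t$-axis, and its limit separates $F$ from $C_c^\infty$. On a sequence of \emph{gates} along the axis the weight is lowered to the sum of a small term on a large set and a large term on a small set. Cutting off at a gate is then cheap for $p$ in a chosen interval, and expensive outside a slightly larger one. Density holds when infinitely many gates are cheap, and this produces any $F_\sigma$ failure set. Further corrugations restore density at the higher orders.

Theorem \ref{th_surf}(b) rests on a truncation property, Proposition \ref{prop_trunc}, valid on every complete surface. For non-negative functions on $\R^n$ smooth truncation in $W^{2,p}$ is classical, \cite{Mazya}; here the difficulty is concentrated along the nodal set.

Sections \ref{sec_main} and \ref{sec_surf} contain the proofs of the two theorems.

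\section{Proof of Theorem \ref{th_main}}\label{sec_main}

By \cite{GGP} it is always enough to approximate smooth functions. We fix an even function $\omega\in C_c^\infty((-2,2))$, non-increasing on $[0,\infty)$ and equal to $1$ on $[-1,1]$.

\subsection{Necessity of \eqref{Fsigma}}\label{ss_nec}
This part holds in any dimension. Let $\mathcal L\subset C_c^\infty(M)$ be countable and dense in $L^q$ for all $1<q<\infty$, and write $\ell(u)=\int\ell u$. For $p>1$ the space $W^{k,p}$ is reflexive and injects in $L^p$, so $\mathcal L$ is dense in its dual.

We claim that, for $p>1$, $\df_g(k,p)\geq m$ if and only if there are $\ell_1,\dots,\ell_m\in\mathcal L$ such that
\begin{itemize}
\item[(i)] $|\ell_a(\varphi)|\leq\frac1{4m}\|\varphi\|_{W^{k,p}}$ for all $a$ and all $\varphi\in C_c^\infty(M)$;
\item[(ii)] there are $u_1,\dots,u_m$ in the unit ball of $W^{k,p}$ with $|\ell_a(u_b)-\delta_{ab}|\leq\frac1{4m}$ for all $a,b$.
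\end{itemize}
Given $u_1,\dots,u_m$ in the unit ball and independent modulo $W_0^{k,p}$, take dual functionals vanishing on $W^{k,p}_0$ and approximate them within $\frac1{4m}$ by elements of $\mathcal L$. Conversely, suppose that $u=\sum c_bu_b\in W_0^{k,p}$ with $|c_a|=\max_b|c_b|=1$. Then (i) gives $|\ell_a(u)|\leq\frac14$ and (ii) gives $|\ell_a(u)|\geq\frac34$, which is absurd.

It remains to see that, for fixed $\ell_1,\dots,\ell_m$, both conditions are closed in $p\in(1,\infty)$. This is clear for (i). Let $p_i\to p>1$ and $\|u^i\|_{W^{k,p_i}}\leq1$. A subsequence converges weakly to some $u$ in $W^{k,q}_{\rm loc}$ for all $1<q<p$. By H\"older's inequality $\|u\|_{W^{k,q}(\Omega)}\leq\mathrm{vol}(\Omega)^{1/q-1/p}$ for $\Omega\Subset M$. Letting $q\uparrow p$ and $\Omega\uparrow M$ gives $\|u\|_{W^{k,p}}\leq1$. Hence (ii) is closed, and \eqref{Fsigma} follows.

\subsection{From weights to metrics}

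\begin{lemma}\label{lem_weight}
Let $k\geq2$ and $0\leq V\in C^\infty(M)$. Near $\supp V$, let $\tau$ be a smooth function without critical points and $\mathcal H\subseteq\ker d\tau$ a non-zero smooth subbundle. Denote by $Du$ the restriction of $du$ to $\R\nabla\tau\oplus\mathcal H$, and set
\[
\|u\|_V:=\big\|\,|u|+\dots+|\nabla^ku|+V|Du|\,\big\|_{L^p(M,g)}.
\]
Every fine $C^{k-2}$-neighbourhood of $g$ contains a metric $g'$, equal to $g$ outside $\supp V$, such that
\[
C^{-1}\|u\|_V\leq\|u\|_{W^{k,p}(M,g')}\leq C\|u\|_V
\]
for all smooth $u$ and all $p$, with $C=C(n,k)$. For $j<k$ the $W^{j,p}$-norms of $g$ and $g'$ agree up to a factor as close to $1$ as we wish.
\end{lemma}

\begin{proof}
Suppose first that $\supp V\subset\Omega\Subset M$, and take all norms on $\Omega$. Constants $K$, and those in $O(\cdot)$, are independent of $\epsilon$, $u$ and $p$. Let $\nu=d\tau/|d\tau|$, let $\pi(\xi,\xi')=g(\xi_{\mathcal H},\xi'_{\mathcal H})$, where the subscript denotes orthogonal projection, and let $s$ be the trigonometric function with $s^{(k-1)}=\cos$. Put
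\[
g_\epsilon=g+2\psi\pi,\qquad\psi=\epsilon^{k-1}V|d\tau|^{1-k}s(\tau/\epsilon),\qquad c_\epsilon=\cos(\tau/\epsilon).
\]
Then $\psi=O(\epsilon)$ in $C^{k-2}$ and $\nabla^{k-1}\psi=c_\epsilon V\nu^{\otimes(k-1)}+O(\epsilon)$. The difference of the two connections is
\[
T_{ab}^c=g_\epsilon^{cd}\big(\nabla_a(\psi\pi)_{bd}+\nabla_b(\psi\pi)_{ad}-\nabla_d(\psi\pi)_{ab}\big).
\]
By induction, $\nabla_\epsilon^ju=\nabla^ju-(\nabla^{j-2}T)(du)+\cdots$ for $j\geq 2$. Each omitted term is a contraction of some $\nabla^bu$, $b<j$, with one or more factors $\nabla^aT$, $a\leq j-3$. Hence $\nabla^j_\epsilon u=\nabla^ju+O(\epsilon)\sum_{b<j}|\nabla^bu|$ for $j<k$, which gives the last assertion, and
\begin{equation}\label{expansion}
\nabla_\epsilon^ku=\nabla^ku+c_\epsilon B+O(\epsilon)\sum_{b<k}|\nabla^bu|,\qquad
B:=V\nu^{\otimes(k-2)}\otimes\big(\langle du,\nu\rangle\pi-\nu\otimes du_{\mathcal H}-du_{\mathcal H}\otimes\nu\big).
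\end{equation}
Note that $V|Du|\leq|B|\leq\sqrt n\,V|Du|$. For small $\epsilon$ this proves the upper bound, and also $\|u\|_V\leq C\|u\|_{W^{k,p}(g_\epsilon)}+C\|B\|_p$. The lower bound will therefore follow by absorption from
\begin{equation}\label{decouple}
\|B\|_p\leq C\|\nabla_\epsilon^ku\|_p+K\epsilon^{1/3}\|u\|_{W^{k,p}(g)}.
\end{equation}

Cover $\supp V$ by finitely many charts in $\Omega$, with multiplicity at most $n+1$. We choose them so that $g$ is within a factor $2$ of the Euclidean metric and has an orthonormal frame with $e_1=\nu^\sharp$. Let $\zeta$ belong to a subordinate partition of unity. The component $B_{1\dots1}$ vanishes. For any other multi-index $I$, multiplying \eqref{expansion} by $2c_\epsilon\zeta$ gives
\begin{equation}\label{component}
\zeta B_I=2c_\epsilon\zeta(\nabla^k_\epsilon u)_I-2c_\epsilon\zeta(\nabla^ku)_I-\cos(2\tau/\epsilon)\zeta B_I+O(\epsilon)\,\zeta\sum_{b<k}|\nabla^bu|.
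\end{equation}
Since $I$ contains an index $a\geq2$, we can write $\zeta(\nabla^ku)_I=e_aw+w'$, where $w$ and $w'$, like $\zeta B_I$, have $W^{1,p}$-norm at most $K\|u\|_{W^{k,p}}$. Moreover $c_\epsilon e_aw=e_a(c_\epsilon w)$, because $e_a\tau=0$. With $Z=\nabla\tau/|\nabla\tau|^2$ we have
\[
c_\epsilon w=\epsilon Z\big(w\sin(\tau/\epsilon)\big)-\epsilon\sin(\tau/\epsilon)Zw,
\]
and likewise for $c_\epsilon w'$ and $\cos(2\tau/\epsilon)\zeta B_I$. So the last three terms of \eqref{component} have the form $\sum_{|\alpha|\leq2}\p^\alpha R_\alpha$ with $\|R_\alpha\|_p\leq K\epsilon\|u\|_{W^{k,p}}$. Convolve \eqref{component} with a mollifier of radius $\sigma<1$. This changes $\zeta B_I$ by at most $K\sigma\|u\|_{W^{k,p}}$ in $L^p$, so
\[
\|\zeta B_I\|_p\leq C\|\zeta\nabla_\epsilon^ku\|_p+K(\sigma+\epsilon\sigma^{-2})\|u\|_{W^{k,p}}.
\]
Taking $\sigma=\epsilon^{1/3}$ and summing in $\ell^p$ over the charts proves \eqref{decouple}.

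In general, take a proper function $\rho\geq0$ and write $V=\sum V_i$ with $0\leq V_i\in C_c^\infty(\{|\rho-i|<1\})$. Apply the above on the disjoint sets with $i$ even, each with its own $\epsilon$, and then to the resulting metric on those with $i$ odd. The first perturbation does not change $\nabla\tau$, so $D$ is the same in both steps.
\end{proof}

Write $\R^n=\R_t\times\R^{n-1}$, and let $B_r$ denote the balls of $\R^{n-1}$ centred at the origin. We call a complete metric on $\R^n$ a \emph{tube metric} if it is Euclidean outside $[0,\infty)\times B_r$ for some $r<9$, and on each slab $\{T\leq t\leq T+3\}$ it is equivalent to a product metric $dt^2+g_T$, with a constant independent of $T$. For such a metric, a function in $W^{k,p}$ which vanishes for large $t$ belongs to $W_0^{k,p}$, as one sees with Euclidean cut-offs.

\subsection{Prescribing one failure set}

\begin{proposition}\label{prop_gate}
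Let $n\geq3$, $k\geq2$, and let $E\subseteq[1,\infty)$ be an $F_\sigma$ set, with $1\notin E$ if $k=2$. Every fine $C^{k-2}$-neighbourhood of the Euclidean metric contains a tube metric $g$ with $\df_g(k,\cdot)=\mathbf 1_E$ and $\df_g(j,\cdot)\equiv0$ for $j<k$.
\end{proposition}

\begin{proof}
Use coordinates $(t,y,z)\in\R\times\R^{n-2}\times\R$, and let $Q=\{|y|<2,\ |z|<2\}$. Constants $C$, $c>0$ and those in $\asymp$ depend only on $n,k,p$. Set $\alpha=\min\{1,k-1-1/p\}$. Then $\alpha\geq0$, and $\alpha>0$ for $p\in E$.

\smallskip\noindent\emph{Step 1: the gates.}
Write $E$ as an increasing union of closed sets $F_m$. Cover each open set $(\frac12,\infty)\setminus F_m$ by countably many compact intervals $I$, each inside a bounded open interval $I'$ of that set, so that every point lies in finitely many $I'$. Enumerate all the resulting pairs as $I_j=[a_j,b_j]\subset I'_j$, with $j\geq2$ even. If $p\notin E$, then $p\in I_j$ for infinitely many $j$. If $p\in E$, then $p\in I_j'$ for only finitely many $j$.

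For even $j$, choose $\lambda_j\geq4^j$ so large that $\lambda_j^{1/p-1/a_j}+\lambda_j^{1/b_j-1/p}\geq4^j$ for all $p\notin I'_j$, and set
\[
\theta_j=\lambda_j^{-j},\qquad w_j(y)=\frac{\lambda_j}{\theta_j}\Big(\lambda_j^{-1/a_j}\omega(|y|)+\lambda_j^{1/b_j}\omega\big(\lambda_j^{2/(n-2)}|y|\big)\Big).
\]
For odd $j\geq1$ set $\lambda_j=\theta_{j+1}^{-2(j+1)}$, $\theta_j=1/\lambda_j$ and $w_j(y)=\lambda_j^3\omega(|y|)$. The cost of the $j$-th gate will be
\[
\beta_j:=\theta_j\lambda_j^{1/p-1}\|w_j\|_{L^p(\R^{n-2})}\asymp
\begin{cases}\lambda_j^{1/p-1/a_j}+\lambda_j^{1/b_j-1/p},&j\text{ even},\\ \lambda_j^{1+1/p},&j\text{ odd}.\end{cases}
\]
Since $\beta_j\leq C\lambda_j^2$ for even $j$, we have the following alternative.
\begin{itemize}
\item[(A)] If $p\notin E$, then $\beta_j\leq C$ for infinitely many even $j$.
\item[(B)] If $p\in E$, then $\theta_j^\alpha+\beta_j^{-1}\leq C4^{-j}$ for all large $j$, and $\theta_j^\alpha\beta_j\leq C$ for all large even $j$.
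\end{itemize}

\smallskip\noindent\emph{Step 2: the metric.}
On the $t$-axis place disjoint intervals $P_1=[2,3],\Gamma_1,P_2,\Gamma_2,\dots$, in this order, with $|P_j|=1$ and $|\Gamma_j|=\lambda_j$. Let $J_j^-$ and $J_j^+$ be the unit intervals adjacent to $\Gamma_j$ on the left and on the right, and let $S_j$ be the convex hull of $P_j\cup P_{j+1}$. Choose the spacing and a smooth function $f>0$ on $\R$ so that
\[
f=2^{-j}\text{ on }P_j,\qquad f=2^{-j}\theta_j\text{ on }J_j^-\cup\Gamma_j\cup J_j^+,\qquad|f^{(i)}|\leq Cf\ \ (i\leq k),\qquad\int_{S_j}f\leq C2^{-j},
\]
and $f$ is monotone between these intervals. As $\lambda_j\theta_j\leq1$, it suffices to take for $\log f$ a mollified piecewise linear function with slopes $0,\pm1$.

Let $U_j=w_j(y)\omega(z)$, and let $A_j\geq\max w_j$ be constants to be fixed in Step 3. Take a smooth $V\geq0$, supported in $\{t\geq1,\ |y|\leq3,\ |z|\leq3\}$, such that
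\[
V\geq A_j\text{ on }(S_j\setminus\Gamma_j)\times Q,\qquad V\geq U_j\text{ on }\Gamma_j\times Q,\qquad V=U_j\text{ when $t$ is in the middle third of }\Gamma_j.
\]
Let $\tau(t,z)$ be the abscissa at which the integral curve of $\p_z+(f'/f)z\p_t$ through $(t,z)$ meets $\{z=0\}$. Then $\nabla\tau$ is a non-zero multiple of
\[
X:=\p_t-(f'/f)\,z\,\p_z.
\]
Let $g$ be given by Lemma \ref{lem_weight}, with $\mathcal H$ spanned by the $y$-directions. Its defect vanishes at the orders below $k$. At order $k$ we can work with the Euclidean weighted norm $\|\cdot\|_V$, in which $|Du|\asymp|Xu|+|\nabla_yu|$.

Let $F$ be the product of $f(t)z$ with a cut-off which has bounded derivatives, equals $1$ near $\{t\geq1,\ |y|\leq3,\ |z|\leq3\}$, and is supported in $\{t\geq0,\ |y|\leq4,\ |z|\leq4\}$. Then $V|DF|=0$. So $\|F\|_V<\infty$, and the norm of $F$ from $P_j$ onwards is at most $C2^{-j}$.

\smallskip\noindent\emph{Step 3: every function is almost affine on a gate.}
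Let $u$ be smooth with $\|u\|_V<\infty$, and let $N_j$ be its weighted norm on $S_j\times\R^{n-1}$, so that $N_j\to0$. Denote by $\bar u(t,z)$ the mean of $u$ over $|y|<2$, and put
\[
G_j(z)=\int_{P_j}\bar u(t,z)\,dt,\qquad c_j=G_j(0),\qquad\ell_j=\ell_j(u)=2^jG_j'(0).
\]
Note that $\ell_j(F)=1$. For $i=j,j+1$ we have $\|G_i\|_{W^{k,p}(-2,2)}\leq CN_j$. The one-dimensional Sobolev embedding gives
\begin{equation}\label{taylor}
|\ell_i|\leq C2^jN_j,\qquad|G_i(z)-c_i-2^{-i}\ell_iz|\leq C|z|^{1+\alpha}N_j.
\end{equation}

The function $f(t)z$ is constant along the flow of $X$. So the flow line through $(t,z)\in J_j^-\times(-2,2)$, followed backwards, stays in $\{|z|<2\}$ and crosses $P_j$ at height $\theta_jz$. Integrating $X\bar u$ along these lines, and using the Poincar\'e inequality in $y$, we get
\[
\|u-G_j(\theta_jz)\|_{L^p(J_j^-\times Q)}\leq K_jN_j/A_j,
\]
where $K_j$ is independent of $u$, $p$ and $V$. The forward flow gives the same bound for $u-G_{j+1}(2\theta_jz)$ on $J_j^+\times Q$. Since $\inf_p\|w_j\|_p>0$, we can now fix $A_j$ so that $K_j\|w_j\|_\infty\leq A_j\theta_j^2\|w_j\|_p$ for all $p$. Together with \eqref{taylor} this yields
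\[
\|U_j(u-c_j-\ell_jF)\|_{L^p(J_j^-\times Q)}+\|U_j(u-c_{j+1}-\ell_{j+1}F)\|_{L^p(J_j^+\times Q)}\leq C\theta_j^{1+\alpha}\|w_j\|_pN_j.
\]
Over $J_j^-\cup\Gamma_j\cup J_j^+$ we have $X=\p_t$, $V\geq U_j$ and $F=2^{-j}\theta_jz$ on $Q$. By H\"older's inequality, $U_ju(t,\cdot)$ varies there by at most $C\lambda_j^{1-1/p}N_j$ in $L^p(Q)$. Since $\lambda_j^{1-1/p}=\theta_j\|w_j\|_p/\beta_j$, we conclude that
\begin{equation}\label{key}
\big\|U_j\big(u(t,\cdot)-c_i-2^{-j}\theta_j\ell_iz\big)\big\|_{L^p(Q)}\leq C\theta_j\|w_j\|_p\,(\theta_j^\alpha+\beta_j^{-1})N_j\qquad(t\in\Gamma_j,\ i=j,j+1).
\end{equation}

We draw two consequences, using that $\|U_j(a+bz)\|_{L^p(Q)}\asymp\|w_j\|_p(|a|+|b|)$ for $a,b\in\R$. Comparing the cases $i=j$ and $i=j+1$ gives
\begin{equation}\label{transmit}
|\ell_{j+1}-\ell_j|\leq C2^j(\theta_j^\alpha+\beta_j^{-1})N_j.
\end{equation}
Next, let $j$ be odd, and choose $t\in\Gamma_j$ with $\|u(t,\cdot)\|_{L^p(Q)}\leq\lambda_j^{-1/p}N_j$. Here $\|w_j\|_p\asymp\|w_j\|_\infty$ and $\beta_j\geq c$, so \eqref{key} gives $|c_{j+1}|\leq C(\lambda_j^{-1/p}+\theta_j)N_j$. Shifting the index and recalling the choice of $\lambda_j$ for odd $j$, we obtain
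\begin{equation}\label{ground}
|c_j|\leq C\theta_j^2N_{j-1}\qquad\text{for even }j\geq p.
\end{equation}

\smallskip\noindent\emph{Step 4: the defect.}
Let $j\geq p$ be even. Let $\chi_j(t)$ decrease from $1$ to $0$ in the middle third of $\Gamma_j$, with $|\chi_j^{(i)}|\leq C\lambda_j^{-i}$. For $\ell\in\{0,\ell_j\}$ put $v=u-\ell F$, so that $\chi_jv\in W_0^{k,p}$. By \eqref{taylor}, the weighted norm of $v$ from $P_j$ onwards tends to $0$ as $j\to\infty$. Using \eqref{key} and \eqref{ground},
\begin{align}
\|(1-\chi_j)v\|_V&\leq o(1)+C\lambda_j^{-1}\|U_jv\|_{L^p(\Gamma_j\times Q)}\nonumber\\
&\leq o(1)+C\beta_j\big((\theta_j^\alpha+\beta_j^{-1})N_j+\theta_j^{-1}|c_j|+2^{-j}|\ell_j-\ell|\big)\nonumber\\
&\leq o(1)+C(1+\theta_j^\alpha\beta_j)(N_{j-1}+N_j)+C\beta_j2^{-j}|\ell_j-\ell|.\label{cut}
\end{align}

If $p\notin E$, take $\ell=0$ and let $j$ run through the sequence in (A). By \eqref{taylor} the bound \eqref{cut} tends to $0$, so $u\in W_0^{k,p}$.

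If $p\in E$, take $\ell=\ell_j$. By (B) the bound \eqref{cut} tends to $0$, so $u$ belongs to the closed subspace $W_0^{k,p}+\R F$. On the other hand, (B) and \eqref{transmit} show that $\lim_j\ell_j$ is a bounded functional. It vanishes on $C_c^\infty$ and equals $1$ at $F$. So the defect is exactly $1$.
\end{proof}

The pair $(k,p)=(2,1)$ needs a different example. As in \cite{V}, we use a function which is constant on an unbounded set of finite volume.

\begin{proposition}\label{prop_21}
For $n\geq3$ there is a tube metric $g$ with $\df_g(2,\cdot)=\mathbf 1_{\{1\}}$.
\end{proposition}

\begin{proof}
Let $r=|x|$ for $x\in\R^{n-1}$, and set
\[
g_0=dt^2+e^{-2\phi(t)a(r)}dr^2+e^{-2\phi(t)b(r)}r^2g_{\mathbb S^{n-2}}.
\]
Here $\phi\geq0$ and $0\leq a,b\leq1$ are smooth. We take $\phi=0$ for $t\leq0$ and $\phi=t$ for $t\geq1$; $a=1$ on $[0,1]$ and $a=0$ on $[2,\infty)$; $b=1$ on $[0,3]$ and $b=0$ on $[4,\infty)$. This is a tube metric, and $\nabla^2t$ is bounded.

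Let $\eta=\omega(2r)$ and $V=V_0+\sum_{i\geq2}V_i$, with smooth non-negative terms as follows. The function $V_0$ is supported in $\{t\geq1,\ r\leq1\}$ and equals $e^{nt}\eta$ for $t\geq2$. The function $V_i\leq e^{i^2}$ is supported in $\{|t-i|\leq2e^{-i^2},\ r\leq7\}$ and equals $e^{i^2}$ on $[i,i+e^{-i^2}]\times B_6$. Apply Lemma \ref{lem_weight} to $g_0$ with $k=2$, $\tau=t$ and $\mathcal H=\ker dt$, so that $Du=du$.

Let $\|u\|_V<\infty$ and $\mu=n-(n-1)/p\geq1$. Then $e^{\mu t}\eta(|\p_tu|+|\nabla_xu|)\in L^p(\{t\geq2\},dt\,dx)$, where $\nabla_x$ is the Euclidean gradient. In particular $\eta(|\p_tu|+|\nabla_xu|)$ is integrable there. So $u(t,\cdot)$ converges in $L^1(\eta\,dx)$, as $t\to\infty$, to a constant $\Lambda(u)$. The functional $\Lambda$ is bounded and vanishes on $C_c^\infty$.

If $\Lambda(u)=0$, then $\eta|u(t,x)|\leq\int_t^\infty\eta|\p_tu|$ almost everywhere, and Young's convolution inequality gives $V_0u\in L^p(g_0)$. Cutting off in the intervals $i+\frac13\leq t\leq i+\frac23$ then shows that $u\in W_0^{2,p}$. Thus $W_0^{2,p}=\ker\Lambda$.

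Let $p=1$. Take a smooth $F$ supported in $\{t\geq0,\ r\leq3\}$ which, for $t\geq1$, depends only on $r$ and equals $1$ for $r\leq2$. Its gradient and Hessian are bounded, and the volume density is $O(e^{-t})$ on its support. Hence $\|F\|_V<\infty$ and $\Lambda(F)=1$, so the defect is $1$.

Let $p>1$. There are $t_i\in[i,i+e^{-i^2}]$ with
\[
\int_{B_6}|\nabla_xu(t_i,x)|^p\,dx\leq Ce^{ni+(1-p)i^2}\|u\|_V^p\to0.
\]
The metric is Euclidean for $r\geq4$, so the trace inequality gives $u(t_i,\cdot)\to0$ in $L^p(B_6\setminus B_5)$. By the Poincar\'e inequality $u(t_i,\cdot)\to0$ in $L^p(B_6)$. Hence $\Lambda=0$.
\end{proof}

\subsection{Restoring density at the higher orders}

\begin{lemma}\label{lem_restore}
Let $g$ be a tube metric and $k\geq2$. Every fine $C^{k-1}$-neighbourhood of $g$ contains a tube metric $g'$ with $\df_{g'}(j,\cdot)=\df_g(j,\cdot)$ for $j\leq k$ and $\df_{g'}(j,\cdot)\equiv0$ for $j>k$.
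\end{lemma}

\begin{proof}
Fix $m>k$. Let $g$ be Euclidean outside $[0,\infty)\times B_r$, and let $r<r'<r''$. We first construct $V$, supported in $[m,\infty)\times B_{r''}$, such that $C_c^\infty$ is dense for every $p$ with respect to the norm $\|\cdot\|_V$ of order $m$ with $Du=du$. Take $\eta\in C_c^\infty(B_{r'})$ with $0\leq\eta\leq1$ and $\eta=1$ on $B_r$. We define $V$ on consecutive blocks, and the $i$-th block serves all $p\leq i$. Constants $C$ are independent of $i$.

Let $T\geq m+i$ lie beyond the previous blocks, and let $\chi(t)$ be a translate of a fixed function, decreasing from $1$ to $0$ inside $(T,T+1)$. Put $Z=(T,T+1)\times B_r$ and $Z'=(T+2,T+3)\times B_{r'}$. By the Leibniz rule and the interpolation inequality on $Z$, there are constants $K$ and $A\geq1$, depending on the block, with
\[
\|(1-\chi)u\|_{W^{m,p}}\leq C\|u\|_{W^{m,p}(t>T)}+K\|u\|_{W^{m-1,p}(Z)}\leq (C+1)\|u\|_{W^{m,p}(t>T)}+A\|u\|_{L^p(Z)}.
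\]
We require $V=A\eta$ for $T\leq t\leq T+1$ and $V\geq A\eta$ for $T\leq t\leq T+3$. Denote by $N$ the weighted norm of $u$ on $\{t>T\}$. Integrating along the $t$-lines, we get
\[
\|(1-\chi)u\|_V\leq CN+CA\|\eta u\|_{L^p(T<t<T+1)}\leq CN+CA\|u\|_{L^p(Z')}.
\]
Now take $\Omega=(T+2,T')\times B_{r'}$ so long that $\mathrm{vol}(\Omega)\geq A^i\,\mathrm{vol}(Z')$. This is possible since $g$ is Euclidean over $B_{r'}\setminus B_r$. The Poincar\'e inequality on $\Omega$ gives
\[
\|u\|_{L^p(Z')}\leq A^{-1}\|u\|_{L^p(\Omega)}+K'\|\nabla u\|_{L^p(\Omega)}\qquad(p\leq i).
\]
We finally require $V\geq AK'$ on $\Omega$. Then $\|(1-\chi)u\|_V\leq CN$, which tends to $0$ as $i\to\infty$. This proves the density.

Lemma \ref{lem_weight} now gives a tube metric, as close to $g$ as we wish in the fine $C^{m-2}$ sense, whose defect vanishes at order $m$. Do this successively for $m=k+1,k+2,\dots$, with radii increasing to a limit less than $9$. At step $m$ let the metric and the norms of order less than $m$ change by a factor at most $1+2^{-m}$. Each compact set is modified finitely many times, so the limit is a smooth tube metric. For $m>k$ its $W^{m,p}$-norm is equivalent to the one obtained at step $m$. Its norms of order at most $k$ are equivalent to those of $g$.
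\end{proof}

\subsection{Conclusion of the proof}\label{ss_glue}
Assume \eqref{Fsigma}. Then $\mathfrak d$ is a countable sum of indicator functions of sets $\{k\}\times E$ with $E$ an $F_\sigma$ set. When $k=2$ we may split $E$ so that either $1\notin E$ or $E=\{1\}$. By Propositions \ref{prop_gate} and \ref{prop_21} and Lemma \ref{lem_restore}, each summand is the defect of a tube metric $g_\nu$, $\nu=1,2,\dots$.

We need a complete background metric $g_*$ on $M$ with two properties. It must contain a locally finite sequence of disjoint isometric copies $\mathcal T_\nu$ of the Euclidean tube $\mathcal T=[-1,\infty)\times\overline B_{10}$. It must also admit an exhausting sequence of compactly supported cut-offs whose derivatives of each order are uniformly bounded. On $\R^n$ we take the Euclidean metric.

In general, embed $[0,\infty)\times\overline B_1$ properly in $M$, as a neighbourhood of a ray, and extend its first coordinate to a smooth proper function $\rho$ which is bounded below. By Sard's theorem we may assume, after a reparametrization, that the intervals $[2i,2i+1]$, $i\geq1$, consist of regular values. The flow of a vector field $Y$ with $Y\rho=1$, equal to $\p_t$ on the embedded tube, identifies $\rho^{-1}[2i,2i+1]$ with a collar $[2i,2i+1]\times\Sigma_i$. Choose disjoint closed balls $B^\nu\subset B_1$, and identify $\mathcal T_\nu=[2\nu-\frac12,\infty)\times B^\nu$ with $\mathcal T$ by translating the first factor and rescaling the second. Each collar meets finitely many $\mathcal T_\nu$, in product sets. So there is a metric $g_*$ which is Euclidean on every $\mathcal T_\nu$ and a product $d\rho^2+g_{\Sigma_i}$ on every collar. It is complete, and functions of $\rho$ varying only in a collar provide the cut-offs.

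Let $g=g_\nu$ on $\mathcal T_\nu$ and $g=g_*$ elsewhere. A path of finite length eventually stays in one $\mathcal T_\nu$ or in the region where $g=g_*$, so $g$ is complete. Fix a function $\zeta$ with bounded derivatives, supported in the interior of $\mathcal T$ and equal to $1$ near $[0,\infty)\times\overline B_9$, and let $\zeta_\nu$ be its copy on $\mathcal T_\nu$.

Let $\mathcal Q$ and $\mathcal Q_\nu$ be the quotients $W^{k,p}/W_0^{k,p}$ for $(M,g)$ and $(\R^n,g_\nu)$. Multiplication by $\zeta$ induces maps $\mathcal Q_\nu\to\mathcal Q\to\mathcal Q_{\nu'}$. Their composition is zero if $\nu\neq\nu'$. It is the identity if $\nu=\nu'$, since $(1-\zeta^2)u\in W_0^{k,p}(\R^n,g_\nu)$. So $\bigoplus_\nu\mathcal Q_\nu$ injects in $\mathcal Q$. Its image is dense: for $u\in W^{k,p}(M)$ the series $\sum\zeta_\nu u$ converges in norm, and $u-\sum\zeta_\nu u\in W_0^{k,p}(M)$ by the background cut-offs. Therefore $\df_g=\sum_\nu\df_{g_\nu}=\mathfrak d$.

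Under the additional assumptions of the theorem only Proposition \ref{prop_gate} and Lemma \ref{lem_restore} are used, always with $k\geq k_0$. This gives the last assertion. \qed

\begin{remark}{\rm
For $n\geq3$ and $k\geq4$, Theorem \ref{th_main} gives a complete metric on $\R^n$ for which density in $W^{k,p}$ fails for every $p$, although $\nabla^j\mathrm{Riem}$ decays as fast as we wish for $j\leq k-4$. So the number $k-3$ of derivatives in the density theorem of \cite{HMRV} cannot be lowered.
}\end{remark}

\section{Proof of Theorem \ref{th_surf}}\label{sec_surf}

\subsection{Proof of (a)}
We first construct a surface on which density fails exactly for the pairs in $\{k\}\times[a,b]$, where $k\geq2$ and $1\leq a\leq b<\infty$.

For $i\geq1$ let $Z_i$ and $Z_i'$ be flat cylinders of length $3$ and circumference $2^{-i}$. Join the right end of $Z_i$, the left end of $Z_{i+1}$ and one end of $Z_i'$ by a pair of pants $Y_i$ of area at most $2^{-i}$. Close the other end of $Z_i'$ by a disc $D_i$ of area $1$, and the left end of $Z_1$ by a cap. We obtain a smooth complete surface $\Sigma$, diffeomorphic to $\R^2$. Cut-offs on the $Z_i$ show that its defect vanishes identically.

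Let $V=0$ on the cap and on $Z_1$. For $i\geq2$ require $V\geq v_i:=i^22^{i/a}$ on $Z_i$ and $V\geq v_i':=i^{-2}2^{i/b}$ on $Z'_i$, with equality on the middle thirds, and $V\geq A_i$ on $Y_i\cup D_i$. Apply Lemma \ref{lem_weight} at order $k$, with any $\tau$ without critical points, so that $Du=du$. Put
\[
\beta_i=v_i2^{-i/p}=i^22^{i(1/a-1/p)},\qquad\beta_i'=v'_i2^{-i/p}=i^{-2}2^{i(1/b-1/p)}.
\]
Given $u$ with $\|u\|_V<\infty$, let $N_i\to0$ be its weighted norm on $Z_i\cup Y_i\cup Z'_i\cup D_i$, and let $c_i$ be its mean on the left end of $Z_i$.

By the $L^1$ trace and Poincar\'e inequalities we can fix $A_i$ so that, for every $p$, the means of $u$ on the boundary circles of $Y_i$ differ by at most $N_i/v_i$, and its mean on $\p D_i$ is at most $2N_i$ in absolute value. By H\"older's inequality the circle means vary by at most $CN_i/\beta_i$ along $Z_i$, and by at most $CN_i/\beta_i'$ along $Z_i'$. Hence
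\begin{equation}\label{means}
|c_{i+1}-c_i|\leq CN_i/\beta_i,\qquad|c_{i+1}|\leq C(1+1/\beta_i')N_i.
\end{equation}
Also $v_i\|u\|_{L^p(Z_i)}\leq C(N_i+\beta_i|c_i|)$, by the Poincar\'e inequality. Cutting off in the middle third of $Z_i$, we see that $u\in W_0^{k,p}$ whenever $\beta_ic_i\to0$. There are three cases.
\begin{itemize}
\item If $p<a$, then $\beta_i|c_i|\leq\beta_i|c_2|+C\sum_{2\leq j<i}(\beta_i/\beta_j)N_j\to0$, and density holds.
\item If $p>b$, then $c_i\to0$ by \eqref{means}. So $\beta_i|c_i|\leq C\sum_{j\geq i}(\beta_i/\beta_j)N_j\to0$, and density holds.
\item If $a\leq p\leq b$, then $\beta_i\geq i^2$, so $\lim c_i$ is a bounded functional vanishing on $C_c^\infty$. Let $F$ equal $1$ on the cap and on all $Z_i\cup Y_i$, vanish on all $D_i$, and pass from $1$ to $0$ with a fixed profile in the middle third of each $Z_i'$. Since $\beta_i'\leq i^{-2}$ we have $\|F\|_V<\infty$. As $\lim c_i(F)=1$, density fails.
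\end{itemize}

The higher orders are treated by the proof of Lemma \ref{lem_restore}. The slabs are replaced by cylinders $Z_i$, $i\geq2$, the balls by the whole circle, and $\eta$ by $1$. The domain $\Omega$ is the part of $\Sigma$ from the last third of $Z_i$ to a far cylinder, whose area is as large as we wish because of the discs.

Finally, write $\bigcup_k\{k\}\times E_k$ as a countable union of sets $\{k\}\times[a,b]$. Remove the caps from the corresponding surfaces and attach them, through identical necks, to equally spaced holes along a line in the flat plane. Use cut-offs $\zeta_\nu$ which vary only on the unperturbed cylinders $Z_1$. The argument of Subsection \ref{ss_glue} shows that the defects add up. \qed

\subsection{A truncation property}
In the rest of the paper $2<p_0\leq p\leq p_1<\infty$, and constants depend only on $p_0$ and $p_1$.

\begin{lemma}\label{lem_square}
There is $\epsilon_0>0$ with the following property. Let $Q=[-r,r]^2$, $r\leq200$, carry a smooth metric $ds^2+h^2d\theta^2$ with $h(0,\cdot)=1$. Let $H=\p_sh/h$, and suppose that $\|H\|_{L^p(Q)}\leq\epsilon_0$. Then:
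\begin{itemize}
\item[(i)] $\|H\|_{L^1(Q)}\leq1$, and $\operatorname{osc}_Q\varphi\leq C\|d\varphi\|_{L^p(Q)}$ for all smooth $\varphi$;
\item[(ii)] the lines $\{\theta=\theta_1\}$ and $\{\theta=\theta_2\}$ are at distance at least $|\theta_1-\theta_2|-2$;
\item[(iii)] if $r=20$, there is a smooth $\chi:Q\cap\{|s|\leq3\}\to[0,1]$, equal to $0$ near $\{\theta=-r\}$ and to $1$ near $\{\theta=r\}$, with $|d\chi|\leq C$ and $\|\nabla^2\chi\|_{L^p}\leq C$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\gamma_s$ be the level arcs of $s$. For Lipschitz $\varphi$ we have
\begin{equation}\label{levels}
\frac d{ds}\int_{\gamma_s}\varphi=\int_{\gamma_s}(\p_s\varphi+H\varphi).
\end{equation}
Let $L\geq2r$ be the maximal length of the $\gamma_s$. By \eqref{levels} their lengths differ from $2r$ by at most $\|H\|_1\leq\epsilon_0(2rL)^{1-1/p}\leq C\epsilon_0L$. For small $\epsilon_0$ they therefore lie in $[r,3r]$, and $\|H\|_1+\|H\|_2\leq C\epsilon_0$.

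We now follow the Loomis--Whitney proof of the Sobolev inequality. Let $\varphi$ have mean zero on $\gamma_r$, and set $B=\|d\varphi\|_1+\|H\varphi\|_1$. By \eqref{levels}, $\max_{\gamma_s}|\varphi|\leq B/r+\int_{\gamma_s}|d\varphi|$. So $\int\max_{\gamma_s}|\varphi|\,ds\leq3B$ and $\|\varphi\|_1\leq9rB$. Applying \eqref{levels} to $|\varphi|$, we get $\int_{\gamma_s}|\varphi|\leq6B$ for every $s$. Hence $\|\varphi\|_2^2\leq18B^2$, and the term $\|H\varphi\|_1\leq C\epsilon_0\|\varphi\|_2$ can be absorbed. Thus for every Lipschitz $\varphi$, with mean $c$ on $\gamma_r$, we have $\|\varphi-c\|_2\leq C\|d\varphi\|_1$. In particular
\begin{equation}\label{sob}
\|\varphi\|_2\leq C\|d\varphi\|_1\quad\text{if $\varphi$ vanishes on $\p Q$, or on half of the area of $Q$.}
\end{equation}

Given a smooth $\varphi$, let $a(\lambda)$ be the area of $\{\varphi>\lambda\}$. For $\lambda'>\lambda$ above a median, \eqref{sob} applied to $(\varphi-\lambda)_+$ gives
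\begin{equation}\label{stamp}
(\lambda'-\lambda)\,a(\lambda')^{1/2}\leq C\|d\varphi\|_p\,a(\lambda)^{1-1/p}.
\end{equation}
Since $1-1/p>1/2$ and the area is bounded, Stampacchia's iteration \cite[Lemme 4.1]{St} shows that $a$ vanishes at $C\|d\varphi\|_p$ above the median. The same applies to $-\varphi$.

(ii) It suffices to consider a simple curve running between the two lines. Apply the divergence theorem to $\p_s$, whose divergence is $H$, on the region between this curve and $\gamma_{-r}$. The relevant part of $\gamma_{-r}$ has length at least $|\theta_1-\theta_2|-\|H\|_1$, so the curve has length at least $|\theta_1-\theta_2|-2\|H\|_1$.

(iii) The Gauss curvature is $-\p_s^2h/h=-\operatorname{div}(H\p_s)$. Let $\sigma\in W_0^{1,2}(Q)$ solve $\Delta\sigma=-\operatorname{div}(H\p_s)$. Testing with $(\sigma-\lambda)_+$ gives $\int_{\{\sigma>\lambda\}}|d\sigma|^2\leq\int_{\{\sigma>\lambda\}}H^2$ for $\lambda\geq0$, and likewise for $-\sigma$. So \eqref{stamp} holds for $\pm\sigma$ with $\|H\|_p$ in place of $\|d\varphi\|_p$, and $|\sigma|\leq C\epsilon_0$.

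The metric $e^{2\sigma}(ds^2+h^2d\theta^2)$ is smooth and flat in the interior of $Q$. By (ii), its exponential map at the centre is defined on the disc $\mathbb D_{10}$ of radius $10$. It is injective there, since a developing map of the simply connected interior of $Q$ is a left inverse. In the resulting coordinates $x+iy$, the function $w=\p_xs-i\p_ys$ satisfies
\[
|w|=e^{-\sigma},\qquad\bar\p w=\tfrac12e^{-2\sigma}H.
\]
By the Euclidean Calder\'on--Zygmund inequality, the Cauchy transform of $\bar\p\log w$ is $O(\epsilon_0)$ in $W^{1,p}(\mathbb D_{10})\subset L^\infty$. It differs from $\log w$ by a holomorphic function whose real part is $O(\epsilon_0)$. After a rotation of the coordinates we therefore have $\|\log w\|_{W^{1,p}(\mathbb D_9)}\leq C\epsilon_0$.

So $s$ is $C^1$-close to $x$ on $\mathbb D_9$, and $\|d\sigma\|_{L^p(\mathbb D_9)}\leq C$. For $|s|\leq3$ the arc $\gamma_s$ meets $\{|x|\leq4,\ |y|\leq1\}$ in a single subarc, which is a graph over $y\in[-1,1]$. Take a fixed function of $y$ which is $0$ near $-1$ and $1$ near $1$, and extend it by these constants along each $\gamma_s$. Its Hessian is $O(1+|d\sigma|)$. This function, or its difference from $1$, is the required $\chi$.
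\end{proof}

\begin{proposition}\label{prop_trunc}
Let $M$ be a complete surface. For every smooth $u\in W^{2,p}(M)$ and $\eta>0$ there is a smooth $v$ with
\[
|v|\leq|u|,\qquad|u-v|\leq2\eta,\qquad\|v\|_{W^{2,p}}\leq C\|u\|_{W^{2,p}},\qquad\operatorname{area}\{v\neq0\}\leq C\eta^{-p}\|u\|_{L^p}^p.
\]
\end{proposition}

\begin{proof}
By homogeneity we take $\eta=1$. On $M^*=\{du\neq0\}$ put
\[
\hat g=|\nabla u|^2g,\qquad\kappa=|\nabla^2u|/|\nabla u|^2,\qquad m=|\nabla u|^{2p-2}.
\]
Then $|du|_{\hat g}=1$, $|\hat\Delta u|\leq2\kappa$ and $|d\log m|_{\hat g}\leq C\kappa$. The area measures satisfy
\[
|\nabla u|^{2p}d\mu=m\,d\hat\mu,\qquad|\nabla^2u|^pd\mu=\kappa^pm\,d\hat\mu.
\]
In coordinates $(s,\theta)$ with $s=u$ and $\theta$ constant on the gradient lines, $\hat g=ds^2+h^2d\theta^2$ and $H=\p_sh/h=\hat\Delta u$.

\smallskip\noindent\emph{Step 1: good points.}
Parametrize each component $\gamma$ of $\{u=0\}\cap M^*$ by $\hat g$-arclength $\theta$, periodically if it is closed. Let $\Xi(s,\theta)$ be the maximal flow of $\hat\nabla u$ from $\gamma(\theta)$, and let $\mathcal E(\theta)=\int\kappa^pmh\,ds$ along this line. The map $\Xi$ is a local diffeomorphism, injective up to periods, and different components give disjoint images. Counting one period for closed curves, we thus have
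\begin{equation}\label{energy}
\sum_\gamma\int\mathcal E\,d\theta\leq\|\nabla^2u\|_p^p.
\end{equation}
Call $\theta_0$ \emph{good} if $\int_{|\theta-\theta_0|<200}\mathcal E\,d\theta\leq\epsilon\,m_0$. Here $m_0=m(\gamma(\theta_0))$, the integral is restricted to the domain of $\gamma$, and $\epsilon$ is a small constant.

Let $Q_r$ be the closed square of centre $(0,\theta_0)$ and side $2r$, with the pulled-back metric $\hat g$. We claim that if $\theta_0$ is good, then $\Xi$ is defined on $Q_{200}$, and there $|\log(m/m_0)|\leq1$ and $\|H\|_p\leq\epsilon_0$.

Indeed, the first two properties hold on $Q_r$ for small $r$. Whenever they hold on $Q_r$ with $r\leq200$, we have $\int_{Q_r}\kappa^p\,d\hat\mu\leq3\epsilon$. For small $\epsilon$ this gives the third property, and Lemma \ref{lem_square}(i) improves the second to $|\log(m/m_0)|\leq\frac12$. The images of these squares lie in a bounded set on which $|\nabla u|$ is bounded below, hence by completeness in a compact subset of $M^*$. So $\gamma$ and the flow can be continued, and the claim follows by continuity in $r$.

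\smallskip\noindent\emph{Step 2: definition of $v$.}
Divide each nodal component into arcs of length between $40$ and $80$, called \emph{cells}; a component of length less than $40$ is a single cell. A cell is \emph{good} if it contains a good point, and \emph{bad} otherwise. If a cell $I$ is good or adjacent to a good cell, it lies within $160$ of a good point, and we call $\Xi([-3,3]\times\bar I)$ its \emph{box}.

The boxes have disjoint interiors and form a locally finite family. Indeed, if $x$ lies in a box, then by Step 1 and Lemma \ref{lem_square}(ii) the corresponding set $\Xi(Q_{200})$ contains the $g$-ball of radius $c/|\nabla u(x)|$ about $x$, and this set meets finitely many boxes.

Define $\chi$ on $\{|u|<3\}$ as follows. On the box of a bad cell with a good neighbour on exactly one side, use Lemma \ref{lem_square}(iii) over a subarc of length $40$, so that $\chi=1$ on the good side and $\chi=0$ on the other. On the other boxes put $\chi=1$, and outside the boxes put $\chi=0$. Then $\chi$ is smooth, and so is
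\[
v:=u-(1-\chi)\,\omega(u)\,u.
\]
Clearly $|v|\leq|u|$, $|u-v|\leq2$ and $|\nabla v|\leq C|\nabla u|$.

On a box $|\nabla u|$ is comparable to a constant. Its level arcs have comparable $\hat g$-lengths, by \eqref{levels} and $\|H\|_{L^1(Q_{200})}\leq1$; for a closed curve of length $L<40$ we use here that $Q_{200}$ contains at least $200/L$ periods. So the area of a box is at most $C$ times that of its part where $|u|\geq1$. Since $\{v\neq0\}$ is covered by $\{|u|\geq1\}$ and the boxes, the area bound follows.

\smallskip\noindent\emph{Step 3: the Hessian.}
Let $U$ be the set $M^*\cap\{|u|<3\}$ with the boxes of the good cells removed. The formula for the Hessian under a conformal change gives
\[
|\nabla^2v|\leq C|\nabla^2u|+C|\nabla u|^2\big(1+|\hat\nabla^2\chi|_{\hat g}\big)\mathbf 1_U.
\]
Let $\mathcal B$ be the integral of $m(\gamma(\theta))\,d\theta$ over all bad cells. No point of a bad cell is good, so Fubini's theorem and \eqref{energy} give $\mathcal B\leq400\epsilon^{-1}\|\nabla^2u\|_p^p$. By Lemma \ref{lem_square}(iii), and since $m$ is comparable to a constant on each box, $\int_U|\hat\nabla^2\chi|_{\hat g}^p\,m\,d\hat\mu\leq C\mathcal B$.

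It remains to bound $\int_Um\,d\hat\mu$. The set $U$ is a union of maximal gradient segments of $\{|u|<3\}$. On each of them $\varrho=mh$ satisfies $|\p_s\log\varrho|\leq C\kappa$.

If $\int\kappa\,ds\geq1$ on a segment, then any point $s_0$ lies in a subsegment with $\int\kappa\,ds=\frac12$. There $\varrho\asymp\varrho(s_0)$, and $\int\kappa^pds\geq c$ by H\"older's inequality. Hence $\int\varrho\,ds\leq C\int\kappa^p\varrho\,ds$ on the segment.

If $\int\kappa\,ds<1$, then $|\nabla u|$ stays between two positive constants. By completeness the segment runs through all of $-3<s<3$, so it crosses a bad cell at some $\gamma(\theta)$. In the coordinates $\Xi$ we get $\int\varrho\,ds\leq Cm(\gamma(\theta))$.

Integrating over the segments gives $\int_Um\,d\hat\mu\leq C\|\nabla^2u\|_p^p+C\mathcal B$. Therefore $\|\nabla^2v\|_p\leq C\|\nabla^2u\|_p$.
\end{proof}

\subsection{Proof of (b)}
It suffices to consider $E_2(g)\cap[p_0,p_1]$. Let $C_0$ be the constant of Proposition \ref{prop_trunc}, and let $\mathcal L$ be as in Subsection \ref{ss_nec}. For $\ell\in\mathcal L$ denote by $A(p)$ and $A_0(p)$ its norms as a functional on $W^{2,p}$ and on $W_0^{2,p}$. Fix $\eta>0$ with $2\eta\|\ell\|_{L^1}\leq1$.

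Let $u$ be smooth with $\|u\|_{W^{2,p}}\leq1$. The function $v$ of Proposition \ref{prop_trunc} satisfies $|\ell(u)-\ell(v)|\leq1$, and it has compact support if $u$ does. Its derivatives vanish almost everywhere on $\{v=0\}$, so H\"older's inequality gives $\|v\|_{W^{2,q}}\leq C_0(C_0\eta^{-p})^{1/q-1/p}$ for $q\leq p$. Hence there is $\delta_\ell>0$ such that, for $p,q\in[p_0,p_1]$,
\begin{equation}\label{mono}
A(p)\leq2C_0A(q)+1,\qquad A_0(p)\leq2C_0A_0(q)+1\qquad\text{if }0\leq p-q\leq\delta_\ell.
\end{equation}

Let $R=2C_0(2C_0+1)+2$ and $S_\ell=\{p\in[p_0,p_1]:A_0(p)\leq1,\ A(p)\geq R\}$. Every $p\in E_2(g)\cap[p_0,p_1]$ belongs to some $S_\ell$: it suffices to approximate within $1$ a functional of norm $R+1$ vanishing on $W_0^{2,p}$.

Now let $p'\leq q\leq p''$ with $p',p''\in S_\ell$ and $p''-p'\leq\delta_\ell$. By \eqref{mono},
\[
A_0(q)\leq2C_0+1<\frac{R-1}{2C_0}\leq A(q),
\]
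so $q\in E_2(g)$. Split each $S_\ell$ into finitely many sets of diameter at most $\delta_\ell$. Their convex hulls are countably many intervals whose union is $E_2(g)\cap[p_0,p_1]$. \qed

\end{document}
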